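\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
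\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Normal forms and moduli stacks for logarithmic flat connections along arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that germs of flat connections with logarithmic poles along any reduced hypersurface, and with prescribed residue eigenvalues, are classified by the quotient stack of an affine scheme of finite type by a linear algebraic group. Bischoff proved such a theorem for weighted homogeneous free divisors and connected reductive structure groups. We remove the hypotheses of homogeneity, freeness and reductivity. The affine scheme parametrizes normal forms, and these converge. It follows that a jet of fixed order determines each connection up to holomorphic gauge equivalence. Examples show that polynomial normal forms and finite-dimensional derived models do not exist in this generality.
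\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we classify germs of flat connections with logarithmic poles along a hypersurface with arbitrary singularities. The model is the case of one variable. A Fuchsian system
\[
x\frac{ds}{dx}=A(x)s
\]
is holomorphically equivalent to one in Levelt's normal form, where $A$ is a polynomial whose degree is bounded in terms of the eigenvalues of $A(0)$. Once these eigenvalues are fixed, the classification therefore reduces to the action of an algebraic group on an affine variety (see \cite{BV,Boalch}). There are similar normal forms along normal crossing divisors \cite{GL2,YT}.

Bischoff \cite[Theorems 5.5 and 5.11]{B1} extended this picture to divisors which are free in the sense of Saito \cite{Saito} and weighted homogeneous with positive weights. For a connected reductive structure group, he showed that the flat logarithmic connections with a given semisimple residue at the origin form an affine algebraic quotient stack. He later gave this stack a finite-dimensional derived model \cite{B2}. To our knowledge these are the most general results of this kind. Both rest on the Euler vector field. It is tangent to the divisor, so one can put the connection in normal form in its direction, and flatness then confines the other components to finite-dimensional eigenspaces.

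Most singularities have no such vector field. An example is the plane curve
\[
x^4+y^5+xy^4=0,
\]
which is not weighted homogeneous in any coordinates. In dimension three or more, freeness is also exceptional. We show that neither property is needed.

Let $D=\{f=0\}\subset(\C^n,0)$ be a reduced hypersurface germ and let $H\subseteq GL_r$ be a linear algebraic group. The formal flat $H$-connections $d+\omega$ with logarithmic poles along $D$ are the points of an infinite-dimensional affine scheme $\mathcal C$, on which the gauge group $\cG=H(\C[[x]])$ acts (Section \ref{sec:log}). Give the variables positive integer weights, for instance all equal to $1$, and let $E$ be the corresponding Euler vector field. It need not be tangent to $D$. Let $\cG_N\subset\cG$ consist of the gauge transformations which equal $1$ up to terms of degree $\ge N$. The quotient $J_N=\cG/\cG_N$ is a linear algebraic group.

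\begin{theorem}\label{main}
Let $Z\subseteq\mathcal C$ be a closed $\cG$-invariant subscheme which satisfies one of the following conditions.
\begin{itemize}
\item[(R)] The eigenvalues of the residues along the components of $D$ take finitely many values on $Z(\C)$.
\item[(W)] The function $f$ is weighted homogeneous, and the eigenvalues of $(\iota_E\omega)(0)$ take finitely many values on $Z(\C)$.
\end{itemize}
Then for every sufficiently large $N$ there is a closed subscheme $X\subseteq Z$ of normal forms with the following properties.
\begin{enumerate}
\item The scheme $X$ is affine of finite type over $\C$, and the action map $\cG_N\times X\to Z$ is an isomorphism. Hence $J_N$ acts on $X$, and there is an isomorphism of stacks
\[
[Z/\cG]\cong[X/J_N].
\]
\item Every point of $X(\C)$ is a convergent connection. Every convergent connection in $Z(\C)$ is brought into normal form by a convergent gauge transformation. The groupoid of these connections and their convergent gauge equivalences is equivalent to $J_N(\C)\ltimes X(\C)$.
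\item There is an integer $M'$ such that any two connections in $Z$ whose difference has order at least $M'$ have the same normal form.
\end{enumerate}
\end{theorem}

The main case is (R), which places no restriction on $D$. It applies to the scheme of all flat logarithmic connections whose residues have prescribed characteristic polynomials. In case (W), fixing the conjugacy class of the semisimple part of $(\iota_E\omega)(0)$ recovers the algebraicity theorem of \cite{B1} for weighted homogeneous divisors, now without freeness. The paper \cite{B1} also treats homogeneous Lie algebroids which do not come from divisors, and we do not consider those.

The idea of the proof is to use the Euler vector field even though it is not tangent to $D$. There is a canonical gauge transformation $e^u$ which replaces $\iota_E\omega$ by a finite jet of itself, but the homogeneous terms of $u$ have poles along the tangent cone of $D$. We call $\omega$ a normal form if the terms of $u$ of degree $\ge N$ have no holomorphic part. The main point is that flatness determines the polar part of each term of high degree as a polynomial function of the earlier terms.

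In Section \ref{sec:reg} we study a single formal connection. We show that it is regular on a resolution of $D$, that it is equivalent to a convergent connection (Theorem \ref{comparison}), and that its exponents are controlled by its residues along $D$. This section adapts known arguments. The regularity is a formal version of Deligne's criterion \cite{Deligne}, and our proof is a variant of Andr\'e's \cite{A1,A2} (see also \cite{Kedlaya}). The statement about exponents is due to Kashiwara \cite{Kashiwara}, and we follow Gabber's proof \cite{Le}, in the form recalled in \cite[\S6]{A2}. In Section \ref{sec:est} we prove estimates which are uniform over $Z$. The key result there is Proposition \ref{key}. In Section \ref{sec:class} we construct the normal forms and prove Theorem \ref{main}. We end with examples which mark the limits of the theorem.

\medskip
\noindent\textbf{Conventions.} Brackets are commutators, and unadorned tensor products of vector spaces are over $\C$. On schemes essentially of finite type over $\C[[x]]$ we use continuous differentials, so that $dh=\sum(\partial_ih)\,dx_i$ for $h\in\C[[x]]$. On regular schemes of this kind, forms and vector fields have the usual description in local coordinates.

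\section{Logarithmic connections}\label{sec:log}

In this section we fix notation and define the scheme $\mathcal C$.

Let $\cO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\fm$ and completion $\hO$. A form $\eta$ with poles along $D$ is \emph{logarithmic} if $f\eta$ and $df\wedge\eta$ have no poles. Equivalently, $\eta$ is logarithmic in the usual sense at the generic points of $D$. Logarithmic forms are closed under $d$ and $\wedge$ \cite{Saito}. The same definition applies over $\hO$ and gives the completions of the convergent modules.

Let $\fh$ be the Lie algebra of $H$. Principal bundles on a germ are trivial, so a \emph{flat logarithmic connection} is an $\fh$-valued logarithmic $1$-form $\omega$ with $d\omega+\omega\wedge\omega=0$. Gauge transformations act by
\[
g\cdot\omega=g\omega g^{-1}-dg\,g^{-1}.
\]

\subsection*{Orders and jets}
Let $w_i$ be the weight of $x_i$ and of $dx_i$. Put $E=\sum w_ix_i\partial_i$ and $t\cdot\xi=(t^{w_i}\xi_i)_i$. Let $\fin$ be the lowest homogeneous part of $f$, let $\mu$ be its degree, and consider the graded ring
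\[
A=\C[x][1/\fin]=\bigoplus_{k\in\Z}A_k.
\]
For a vector space $Q$, let $\hat A(Q)$ be the space of series $u=\sum_{k\ge k_0}u_k$ with $u_k\in A_k\otimes Q$. The \emph{order} of $u$ is the least $k$ with $u_k\ne0$, and $O(k)$ denotes a term of order at least $k$. We use the same language for forms with coefficients in $\hat A(Q)$. The ring $\hO[1/f]$ embeds in $\hat A=\hat A(\C)$, and logarithmic forms have order at least $-\mu$.

Choose convergent logarithmic $1$-forms $\eta_1,\eta_2,\dots$ whose lowest terms form a basis of the associated graded space of the logarithmic $1$-forms. There are finitely many of each order. Let $\hat\Omega(Q)$ be the space of series $\omega=\sum\omega_\nu\eta_\nu$ with $\omega_\nu\in Q$. It embeds in the $1$-forms with coefficients in $\hat A(Q)$, and $\hat\Omega(\C)$ is the module of formal logarithmic $1$-forms. The \emph{$M$-jet} of $\omega$ is the finite sum
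\[
\omega^M=\sum_{\ord\eta_\nu<M}\omega_\nu\eta_\nu .
\]
Two forms have the same $M$-jet exactly when their difference is $O(M)$.

\subsection*{The scheme of flat connections}
For a $\C$-algebra $R$, set
\[
\mathcal C(R)=\{\omega\in\hat\Omega(\fh\otimes R): d\omega+\omega\wedge\omega=0\},\qquad \cG(R)=H(R[[x]]).
\]
Each homogeneous term of the curvature involves finitely many $\omega_\nu$. Hence $\mathcal C$ is an affine scheme with a countably generated coordinate ring.

Let $D_i=\{f_i=0\}$ be a component of $D$, and let $\partial$ be a coordinate vector field with $\partial f|_{D_i}\ne0$. The residue along $D_i$ is the restriction of $f\omega(\partial)/\partial f$. It has a given characteristic polynomial $\chi_i\in\C[s]$ when
\[
\det\big(s\,\partial f-f\omega(\partial)\big)\equiv(\partial f)^r\chi_i(s)\pmod{f_i}.
\]
These equations define a closed invariant subscheme of $\mathcal C$ satisfying (R).

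\subsection*{Regularity along a divisor}
We recall some standard facts \cite{Deligne,A1}. Let $P$ be a prime divisor with local ring $\fo$ and local equation $z$. A flat connection $\nabla$ over the fraction field is \emph{regular} along $P$ if it has an $\fo$-lattice $L$ which is \emph{stable}, meaning preserved by $\nabla_\delta$ for all logarithmic vector fields $\delta$. The \emph{residue} is the endomorphism of $L/zL$ induced by $\nabla_{z\partial_z}$. Its eigenvalues, the \emph{exponents}, are complex numbers. Modulo $\Z$ they are the same for all lattices preserved by $\nabla_{z\partial_z}$. One can choose a stable lattice with exponents in the strip $\tau=\{0\le\operatorname{Re}s<1\}$.

We also use the Turrittin--Levelt theorem for flat connections \cite[Th\'eor\`eme 2.3.1 and \S2.5]{A1}: over a finite extension of the completed fraction field, any $\nabla$ is a direct sum of connections $\nabla'+d\varphi$ with $\nabla'$ regular. The \emph{exponential factors} $\varphi$ and their multiplicities are unique, up to adding elements without poles.

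\section{Regularity and convergence}\label{sec:reg}

In this section $\omega$ is a single formal flat logarithmic connection, and $\nabla=d+\omega$ acts on vectors of length $r$.

By Hironaka's theorem there is a composition $\pi:Y\to\Spec\cO$ of blow-ups with regular centres, which is an isomorphism outside $D$, such that:
\begin{itemize}
\item $\Delta=\pi^{-1}(D)_{\rm red}=\sum\Delta_i$ has simple normal crossings;
\item the ideal $I=\fm\cO_Y$ is invertible;
\item the strict transforms of the $D_i$ are disjoint.
\end{itemize}
Choose $G=\sum a_i\Delta_i$ with $-G$ relatively ample, where $a_i>0$ if $\Delta_i$ is exceptional and $a_i=0$ otherwise. Let $F$ be the closed fibre, $\hat Y$ the base change of $Y$ to $\hO$, and $Y^\an$ the associated germ of a complex manifold along $F$.

\subsection{Logarithmic extensions}

\begin{proposition}\label{extension}
There is a vector bundle $L$ on $\hat Y$, equal to $\cO_{\hat Y}^r$ away from the exceptional components, on which $\nabla$ has logarithmic poles along $\Delta$. At a closed point $y$, with coordinates $z_1,\dots,z_n$ adapted to $\Delta$, the completion $\hat L_y$ has a basis in which the operators $\theta_i=\nabla_{z_i\partial_{z_i}}$ have polynomial matrices.
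\end{proposition}

\begin{proof}
\textbf{Step 1: regularity.} Let $\rho_i\in\Q_{\ge0}$ be the largest pole order of an exponential factor along $\Delta_i$. It is zero if $\Delta_i$ is not exceptional. Let $\rho\ge0$ be least such that $\rho_i\le\rho a_i$ for all $i$. Suppose that $\rho>0$, and choose an exceptional $\Delta_j$ for which equality holds. Let $\varphi_1,\dots,\varphi_r$ be its exponential factors, with multiplicity. Choose $e\ge1$ with $e\rho G$ integral, and let $g$ be a local equation of $e\rho G$. The elements $g\varphi_l^e$ have no pole along $\Delta_j$, and their restrictions to $\Delta_j$ are not all zero. We claim that these restrictions are integral over $\cO_{\Delta_j,y}$ for each point $y$ of codimension one in $\Delta_j$.

Adjoin to $\cO_{\hat Y,y}$ the $e$-th roots of equations $z_i$ of the one or two components of $\Delta$ through $y$. We obtain a two-dimensional regular local ring $S$ containing $h=\prod z_i^{\rho a_i}$. Put $\vartheta=z_j\partial_{z_j}$. Since $\rho_i\le\rho a_i$, the Turrittin--Levelt theorem gives a lattice along each $z_i=0$ which is preserved by $h\nabla_\vartheta$. (Take one over the field extension and intersect it with the original space.) The vectors in $S[1/\prod z_i]^r$ lying in these lattices form a reflexive, hence free, $S$-module preserved by $h\nabla_\vartheta$. Modulo $z'=z_j^{1/e}$ this operator is linear. Its characteristic polynomial is independent of the preserved lattice along $\Delta_j$, as one sees by comparing two lattices with $z'L_1\subseteq L_2\subseteq L_1$. Its eigenvalues are therefore the restrictions of $h\vartheta(\varphi_l)$, which equal those of $-\rho_jh\varphi_l$. This proves the claim.

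By uniqueness of the exponential factors, the elementary symmetric functions of the restrictions lie in the function field of $\Delta_j$. By the claim, one of them is a nonzero global section of a positive power of $\cO(e\rho G)|_{\Delta_j}$. This is impossible, because $-G$ is ample on the generic fibre of $\Delta_j\to\pi(\Delta_j)$, which is projective of positive dimension. Hence $\nabla$ is regular along every $\Delta_i$.

\textbf{Step 2: the bundle.} Choose a stable lattice with exponents in $\tau$ along each exceptional component. Let $L$ be the reflexive sheaf which has these generic stalks and equals $\cO_{\hat Y}^r$ elsewhere. It is stable under logarithmic vector fields, since this holds in codimension one.

Number the coordinates at $y$ so that only $z_n=0$ can be a strict transform of a $D_i$. The $\theta_i$ commute. The eigenvalues of $\sum\theta_i$ on $\fm_y^k\hat L_y/\fm_y^{k+1}\hat L_y$ are among those for $k=0$ shifted by $k$. Thus $\hat L_y=\prod_{\lambda\in\C^n}L_\lambda$ is the product of finite-dimensional joint generalized eigenspaces, and it is the completion of the finitely generated graded $\C[z]$-module $\bigoplus L_\lambda$. For $i<n$, the quotient $\hat L_y/z_i\hat L_y$ embeds in its generic fibre by reflexivity, so it is killed by a polynomial in $\theta_i$ with roots in $\tau$. Hence $z_i:L_{\lambda-e_i}\to L_\lambda$ is bijective whenever $\lambda_i\notin\tau$. It follows that
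\[
\bigoplus_\lambda L_\lambda=\C[z_1,\dots,z_{n-1}]\otimes W,\qquad W=\bigoplus_{\lambda_1,\dots,\lambda_{n-1}\in\tau}L_\lambda .
\]
Here $W$ is a finitely generated torsion-free $\C[z_n]$-module, so it is free, and it is preserved by the $\theta_i$. A basis of $W$ is the required basis of $\hat L_y$. In particular $L$ is locally free.
\end{proof}

\begin{corollary}\label{pullback}
Let $\fo$ be $\C[[t]]$, or the local ring of a prime divisor on a regular scheme essentially of finite type over $\hO$. Suppose that the map $\hO\to\fo$ is local and does not kill $f$. Then the pullback of $\nabla$ is regular. Modulo $\Z$, its exponents are integer combinations of exponents of $L$.
\end{corollary}

\begin{proof}
By properness, $\Spec\fo\to\Spec\hO$ lifts to $\hat Y$. The pullback of $L$ is a stable lattice. Its residue is an integer combination of the commuting residues of $L$ at the image of the closed point.
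\end{proof}

\subsection{Formal and convergent connections}

Fix a torus $T=\{|x_i|=r_i\}\subset(\C^*)^n$ on which $\fin$ has no zeros. For example, choose the radii so that one monomial of $\fin$ dominates. An element $s_k\in A_k$ has a Laurent expansion near $T$ in monomials of degree $k$. Let $\|s_k\|$ be the sum of the absolute values on $T$ of its terms. For $s\in\hat A$ put $\|s\|_\epsilon=\sum\|s_k\|\epsilon^k$. These norms are submultiplicative. We say that $s$ \emph{converges} if $\|s\|_\epsilon<\infty$ for some $\epsilon>0$. For $s\in\hO$ this is the usual notion.

\begin{lemma}\label{radial}
Let $b$ be a square matrix over $\cO[1/f]$ such that $t\partial_t+b(t\cdot\xi)$ is regular singular at $t=0$ whenever $\fin(\xi)\ne0$. Then every vector $s$ over $\hat A$ of order $\ge0$ with $Es+bs=0$ converges.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $T'$ of $T$ on which $\fin\neq0$, and $\epsilon>0$ such that $b(t\cdot\xi)$ is holomorphic for $\xi\in T'$ and $0<|t|<3\epsilon$. Formal solutions of a regular singular equation converge. Hence, for each $\xi\in T'$, the series $s(\xi,t)=\sum s_k(\xi)t^k$ converges, and the equation continues it to $|t|<3\epsilon$.

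Suppose that $C_m=\max_{|t|\le\epsilon}|s(\xi_m,t)|\to\infty$ for some $\xi_m\in T'$. By Gronwall's inequality the functions $s(\xi_m,\cdot)/C_m$ are uniformly bounded on $|t|\le2\epsilon$. A subsequence converges uniformly on $|t|\le\epsilon$ to a nonzero function. But its Taylor coefficients $\lim s_k(\xi_m)/C_m$ all vanish, which is absurd. So $|s_k|\le C\epsilon^{-k}$ on $T'$. By Cauchy's estimates $\|s_k\|$ is at most a constant times $\sup_{T'}|s_k|$.
\end{proof}

\begin{theorem}\label{comparison}
Completion is an equivalence between the groupoids of convergent and of formal flat logarithmic $H$-connections.
\end{theorem}

\begin{proof}
By Corollary \ref{pullback} and Lemma \ref{radial}, formal horizontal sections of a convergent flat logarithmic connection converge. Applied to a $\operatorname{Hom}$ connection, this shows that completion is fully faithful. It remains to find a convergent model of a formal connection $\omega$.

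\textbf{The case $H=GL_r$.} We use the following observation. Let $b$ be a holomorphic matrix on a polydisc $U$, and let $s$ be a formal solution of $(\sum z_i\partial_{z_i}+b)s=0$ modulo a monomial ideal, possibly zero. Then the representative of $s$ with no monomial in the ideal converges on $U$. Indeed, on any smaller polydisc the $\ell^1$-norms of its homogeneous terms satisfy $k|s_k|\le C\max_{l\le k}|s_l|$, so they are bounded.

Let $L$ be as in Proposition \ref{extension}. The quotient $L/I^kL$ is a vector bundle with logarithmic connection on the projective $\C$-scheme $F_k$ defined by $I^k$. For a closed point $y\in F$ choose a Zariski local frame of $L$. Choose a small coordinate polydisc $U_y\subset Y^\an$ such that the frame is defined along $F\cap U_y$ and $I$ is generated by a monomial on $U_y$. Let $L_y'$ be the trivial bundle on $U_y$ with the polynomial connection of Proposition \ref{extension}. Modulo $I^k$, the matrices of the $\theta_i$ in the chosen frame extend holomorphically to $U_y$. By the observation, the formal change of basis and its inverse converge on $U_y$ modulo $I^k$. We obtain compatible horizontal isomorphisms
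\[
(L/I^kL)^\an|_{U_y}\cong L'_y/I^kL'_y\qquad(k\ge1).
\]

At each point of $F\cap U_y\cap U_{y'}$ these give a formal horizontal isomorphism $L'_y\to L'_{y'}$, which converges by the observation. A function on a polydisc is determined modulo a monomial ideal by its Taylor series at the centre. So this germ induces the given isomorphisms modulo every $I^k$ on a fixed polydisc, and the germs at nearby points of $F$ agree. They satisfy the cocycle condition because they do so formally. Since $F$ is compact, the $L'_y$ glue to a bundle $L^\an$ with flat logarithmic connection near $F$, and $L^\an/I^kL^\an\cong(L/I^kL)^\an$ compatibly.

By Grauert's coherence and comparison theorems \cite{Grauert}, GAGA, and the theorem on formal functions,
\[
(\pi_*L^\an)_0\otimes_\cO\hO\cong\varprojlim H^0(F_k,L/I^kL)\cong H^0(\hat Y,L).
\]
These isomorphisms commute with $f^m\nabla_{\partial_i}$ for large $m$, since $f^m\partial_i$ lifts to a logarithmic vector field. The double dual of the right side is $\hO^r$. Hence the double dual of $(\pi_*L^\an)_0$ is free, and a basis of it gives $g\in GL_r(\hO)$ such that $g\cdot\omega$ converges.

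\textbf{The general case.} By Chevalley's theorem, $H$ is the stabilizer of a line $\C v$ in a representation of $GL_r$. Write $\omega v=\sigma v$, where $\sigma$ is a closed formal logarithmic form. By the first case there are $g\in GL_r(\hO)$ and $h\in\hO^\times$ such that $g\cdot\omega$ and $\sigma'=\sigma-dh/h$ converge. The vector $h^{-1}gv$ is horizontal for $d+g\cdot\omega-\sigma'$, so it converges. Thus the formal map $gH$ to $GL_r/H$ converges, and it lifts to some $g_1\in GL_r(\cO)$. Then $g_1^{-1}g\in H(\hO)$ takes $\omega$ to a convergent connection.
\end{proof}

\subsection{Exponents}

\begin{proposition}[Kashiwara, Gabber]\label{exponents}
The exponents of $L$ lie in the $\Q$-span $\Lambda$ of $1$ and the eigenvalues of the residues of $\omega$ along the $D_i$.
\end{proposition}

\begin{proof}
We work with $L^\an$, which has the same exponents. If the statement fails, there is a $\Q$-linear map $\kappa:\C\to\Q$ which kills $\Lambda$ and is positive on some exponent. Let $\rho>0$ be least such that $\kappa\le\rho a_i$ on the eigenvalues of the residue $\Res_i$ along $\Delta_i$, for all $i$. Choose an exceptional $\Delta_j$ and an eigenvalue $\lambda$ of $\Res_j$ for which equality holds. The generalized $\lambda$-eigenspaces form a bundle $W$ on $\Delta_j$, of rank $m$ say, which is stable under logarithmic vector fields.

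Let $C$ be the normalization of a compact curve in $\Delta_j$ which is contracted by $\pi$ and lies in no other $\Delta_i$. If $s$ is a local frame of $\det W$ and $z$ is a local equation of $\Delta_j$, then $\nabla s/s-m\lambda\,dz/z$ has no residue along $\Delta_j$, so it is a logarithmic form on $\Delta_j$. Replacing $s$ and $z$ by nonzero meromorphic sections of $\det W|_C$ and $\cO(-\Delta_j)|_C$, the same formula defines a meromorphic $1$-form on $C$. Its residues sum to zero:
\[
0=\deg W|_C+m\lambda(\Delta_j\cdot C)+\sum_{i\ne j}\sum_{y\in C}(\Delta_i\cdot C)_y\tr(\Res_i|W_y).
\]
Applying $\kappa$ gives $0\le m\rho\,(G\cdot C)$. This contradicts the relative ampleness of $-G$.
\end{proof}

\section{Uniform estimates}\label{sec:est}

In this section we fix $Z=\Spec B$ as in Theorem \ref{main} and study the adjoint connection in high order, uniformly over $Z$.

\subsection*{Set-up}
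Let $\omega\in Z(B)$ be the universal connection. Let $B_M\subseteq B$ be the finitely generated subalgebra generated by the coefficients of $\omega^M$. For every $B_M$-module $Q$, the operator
\[
\nabla^M=d+\ad\omega^M
\]
acts on $\hat A(\fh\otimes Q)$. It need not be flat. However, since $\omega$ is flat, the curvature of $\omega^M$ is a logarithmic $2$-form of order at least $M-\mu$. We need arbitrary modules because we will take $Q$ to be the quotient of a ring by a subring.

\subsection{Test divisors}

Consider the deformation to the weighted normal cone,
\[
\cR=\hO[t,\xi_1,\dots,\xi_n]\subset\hO[t^{\pm1}],\qquad \xi_i=x_i/t^{w_i}.
\]
We have $\cR/t\cR=\C[\xi]$ and $\cR[1/t]=\hO[t^{\pm1}]$. For an irreducible factor $q$ of $\fin$, let $\cR_q$ be the localization of $\cR$ at $(t,q(\xi))$. It is a regular local ring of dimension two, whose module of differentials is free on $dt,d\xi_1,\dots,d\xi_n$. Let $\Sigma_q\to\Spec\cR_q$ be the minimal sequence of point blow-ups after which the reduced divisor $\Gamma$ of $tf$ has simple normal crossings. Then
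\begin{equation}\label{rational}
H^0(\Sigma_q,\cO)=\cR_q,\qquad H^1(\Sigma_q,\cO)=0.
\end{equation}

We call the finitely many components of $\{t=0\}$ on the $\Sigma_q$ the \emph{test divisors}. One of them is the strict transform $P_0$, whose local ring $\cR_{(t)}$ does not depend on $q$. For $s\in A_k$ we have $s(x)=t^ks(\xi)$. So the valuation along $P_0$ is the order, and $t\partial_t$, with $\xi$ fixed, acts as $E$.

There is a constant $p\ge0$ such that
\begin{equation}\label{forms}
\text{a logarithmic form of order $\ge k$ pulls back to a section of }t^{k-p}\,\Omega^\bullet_{\Sigma_q}(\log\Gamma).
\end{equation}
It is enough to check this in codimension one, and it is clear where $t\ne0$. If $\eta$ has order $\ge k$, then $f\eta$ pulls back to $t^{k+\mu}\Omega^\bullet(\log\Gamma)$. So it suffices that $t^{p+\mu}/f$ have no pole along any test divisor.

\begin{lemma}\label{countable}
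There is a countable subgroup $\Lambda\subset\C$ containing $\Z$ such that, for every point of $Z(\C)$, the adjoint connection is regular along every test divisor, with exponents in $\Lambda$.
\end{lemma}

\begin{proof}
Regularity follows from Corollary \ref{pullback}. The eigenvalues of the adjoint action of a matrix are differences of its eigenvalues. In case (R) we conclude by Corollary \ref{pullback} and Proposition \ref{exponents}, applied to the adjoint connection. In case (W) we have $f=t^\mu f(\xi)$ with $f$ reduced, so no blow-up occurs and $P_0$ is the only test divisor. Since $E$ is tangent to $D$, the function $\iota_E\omega$ has no pole. Thus $\cR_{(t)}\otimes\fh$ is preserved by $\nabla_{t\partial_t}$, with residue $\ad(\iota_E\omega)(0)$.
\end{proof}

This is our only use of the conditions (R) and (W).

\subsection{Lattices in families}

Let $P$ be a test divisor with local ring $\fo$ and local equation $z$. Put $\vartheta=z\partial_z$ and $V=\fo\otimes\fh$.

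\begin{lemma}\label{lattice}
There are integers $M_0,c_0\ge0$ and a nonzero $\beta\in\C[s]$ with the following property. For all $M\ge M_0$ and every $B_M$-module $Q$, there is an $\fo$-module $L_P$ which is stable for $\nabla^M$ and satisfies
\[
V\otimes Q\subseteq L_P\subseteq z^{-c_0}V\otimes Q,\qquad \beta(\nabla^M_\vartheta)L_P\subseteq zL_P.
\]
\end{lemma}

\begin{proof}
By \eqref{forms} there is $\ell\ge0$ such that $\eta(\delta)\in z^{-\ell}\fo$ for every logarithmic $1$-form $\eta$ and every vector field $\delta$ logarithmic along $P$. Put $c_1=\ell\dim\fh$. Choose $M_0$ so that $\eta(\delta)\in z^{c_1+1}\fo$ when $\ord\eta\ge M_0$, and write $\nabla'=\nabla^{M_0}$.

\textbf{Step 1: points.} Let $\nabla$ be the adjoint connection of a point of $Z(\C)$. As in \cite{GL1}, consider the smallest stable lattice $L$ containing $V$, which exists by Lemma \ref{countable}. Choose a basis $v_i$ of $V$ with $L=\bigoplus z^{-d_i}\fo v_i$ and $0\le d_1\le d_2\le\cdots$. Then $d_1=0$, since otherwise $zL\supseteq V$. Also $d_{i+1}\le d_i+\ell$. Otherwise $zL+(L\cap z^{-d_i}V)$ would contain $L\cap z^{-d_i-\ell}V$, and so would be a smaller stable lattice containing $V$. Hence $L\subseteq z^{-c_1}V$.

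By the choice of $M_0$, the lattice $L$ is also stable for $\nabla'$, with the same residue. Therefore:
\begin{itemize}
\item[(A)] every product of operators $\nabla'_\delta$ maps $z^kV$ into $z^{k-c_1}V$, for all $k$;
\item[(B)] $\beta_1(\nabla'_\vartheta)$ maps $z^{-c_1}V$ into $z^{c_1+1}V$, for some monic $\beta_1$ with roots in $\Lambda$.
\end{itemize}
For (B), take $\beta_1(s)=\prod_{k=-c_1}^{2c_1}\chi(s-k)$, where $\chi$ is the characteristic polynomial of the residue.

\textbf{Step 2: the reduced ring.} Suppose that countably many closed subsets of $\Spec B_{M_0}$ cover the image of $Z(\C)$. We claim that each irreducible component lies in one of them. If some component does not, choose for each subset a function which vanishes on it but not on that component. No finite product of these functions is zero, so inverting them in $B$ gives a nonzero countably generated algebra. Its residue fields at maximal ideals have countable dimension over $\C$, so they equal $\C$. This gives a point of $Z(\C)$ outside all the subsets, and proves the claim.

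Condition (A) is a closed condition on $\Spec B_{M_0}$, so it holds everywhere. Condition (B) is closed for each of the countably many $\beta_1$, so on each component it holds with a single $\beta_1$. Let $\beta_2$ be the product of these finitely many polynomials. By (A), the operator $\beta_2(\nabla'_\vartheta)$ maps $z^{-c_1}V$ into $zV$ at every point.

Let $\mathfrak n$ be the nilradical of $B_{M_0}$. Since these inclusions hold at all closed points, they hold with coefficients in $B_{M_0}/\mathfrak n$, and hence in any module $Q$ over this ring. Let $L(Q)$ be the sum of the images of $V\otimes Q$ under all products of the $\nabla'_\delta$, including the empty product. It is a stable $\fo$-module, and
\[
V\otimes Q\subseteq L(Q)\subseteq z^{-c_1}V\otimes Q,\qquad\beta_2(\nabla'_\vartheta)L(Q)\subseteq zL(Q).
\]

\textbf{Step 3: arbitrary modules.} Choose $e$ with $\mathfrak n^e=0$. Given a $B_M$-module $Q$, identify it as a vector space with $\bigoplus_{i<e}Q_i$, where $Q_i=\mathfrak n^iQ/\mathfrak n^{i+1}Q$, by splitting the filtration. Put $m=\ell+c_1+1$ and
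\[
L_P=\bigoplus_{i<e}z^{-im}L(Q_i).
\]
The difference between $\nabla^M_\delta$ and the direct sum of the $\nabla'_\delta$ on the $Q_i$ is $\fo$-linear. It consists of a diagonal part divisible by $z^{c_1+1}$, and a part which raises $i$ and has a pole of order at most $\ell$. Both parts map $L_P$ into $zL_P$. So the lemma holds with $c_0=c_1+em$ and $\beta(s)=\prod_{i<e}\beta_2(s+im)$.
\end{proof}

\subsection{Removal of poles}

\begin{proposition}\label{key}
There is an integer $c\ge1$ with the following property. Let $M\ge c$, let $Q$ be a $B_M$-module, and put $\theta=\nabla^M_E$. Let $u\in\hat A(\fh\otimes Q)$ be nonzero, of order $k\ge c$. Then:
\begin{itemize}
\item[(a)] $\ord\theta u\le k+c$, and in particular $\theta u\ne0$;
\item[(b)] $u=\theta v$ for some $v\in\hat A(\fh\otimes Q)$ of order at least $k-c$;
\item[(c)] if $\nabla^Mu=\eta+O(k+c)$ with $\eta\in\hat\Omega(\fh\otimes Q)$, then the lowest term $u_k$ is a polynomial.
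\end{itemize}
\end{proposition}

\begin{proof}
Choose $M_0$, $c_0$ and $\beta$ in Lemma \ref{lattice} which work for all test divisors. Take $c\ge M_0$ such that $c>2(\mu+p+c_0)$ and $\beta(-m)\ne0$ for all integers $m\ge c-\mu-p$.

Lemma \ref{lattice} for $P_0$ shows that a polynomial in $\theta$ lowers orders by at most $c_0$. It also shows that $\beta_k(\theta)u=O(k+1)$, where $\beta_k(s)=\prod_{i=0}^{c_0}\beta(s-k-i)$. (Both statements pass from finite sums to series by continuity.) Writing $\beta_k(s)/\beta_k(0)=1-s\psi_k(s)$, we obtain
\[
u=\theta\,\psi_k(\theta)u+O(k+1).
\]
This gives (a), and it gives (b) by iteration.

For (c), we may truncate $u$ and $\eta$ so that they are finite sums. Fix an irreducible factor $q$ of $\fin$. We must show that $u_k$ has no pole along $q=0$. On $\Sigma_q$ put $\cV=\cO_{\Sigma_q}\otimes\fh\otimes Q$. For a divisor $\Theta=\sum m_PP$ supported on $t=0$, let $\cL(-\Theta)\subset\cV[1/t]$ consist of the sections whose germ along each test divisor $P$ lies in $z^{m_P}L_P$. These sheaves are stable under vector fields logarithmic along $\Gamma$. Writing $\cL=\cL(0)$, we have $\cV\subseteq\cL\subseteq t^{-c_0}\cV$.

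Put $k_1=k-\mu-p$ and $k_2=k+c_0+1$, and consider
\[
\mathcal K^\bullet=\Omega^\bullet_{\Sigma_q}(\log\Gamma)\otimes_{\cO_{\Sigma_q}}\big(t^{k_1}\cL/t^{k_2}\cL\big)
\]
with the operator $\nabla^M$. By \eqref{forms}, the curvature is divisible by $t^{M-\mu-p}$, and $M-\mu-p-c_0\ge k_2-k_1$. Hence $\mathcal K^\bullet$ is a complex.

This complex is exact, by the usual residue argument (compare \cite[\S2]{EV}). Filter it by adding one test divisor at a time. The graded pieces have coefficients in $\cL(-\Theta)/\cL(-\Theta-P)$ with $m_P\ge k_1$. By construction this sheaf embeds in its generic stalk $z^{m_P}L_P/z^{m_P+1}L_P$. So the residue along $P$ acting on it is killed by $\beta(s-m_P)$, and is invertible. Locally, with $\vartheta=z\partial_z$ in coordinates adapted to $\Gamma$, the Lie derivative along $\vartheta$ of a logarithmic form is divisible by $z$. By Cartan's formula the residue therefore equals $\iota_\vartheta\nabla^M+\nabla^M\iota_\vartheta$ on the graded piece. A complex with a null-homotopic automorphism is exact.

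The form $\eta$ has order at least $k-\mu$, so by \eqref{forms} it defines a global section of $\mathcal K^1$. The form $\nabla^M\eta$ is logarithmic, and
\[
\nabla^M\eta=(\nabla^M)^2u+O(k+c-\mu)=O(k+c-\mu).
\]
Since $k+c-\mu-p\ge k_2$, it vanishes in $\mathcal K^2$. Exactness identifies $\mathcal K^0$ with the kernel of $\mathcal K^1\to\mathcal K^2$. Hence $\eta=\nabla^Mu'$ for a unique \emph{global} section $u'$ of $\mathcal K^0$. At the generic point of $P_0$ the element $u$ solves the same equation, so $u'=u$ there.

Now map $u'$ to $t^{k_1-c_0}\cV/t^{k+1}\cV$. As $\cV$ is a direct sum of copies of the structure sheaf, \eqref{rational} shows that the image lifts to some $u''\in\cR_q[1/t]\otimes\fh\otimes Q$. We have $u''\equiv t^ku_k(\xi)$ modulo $t^{k+1}$ along $P_0$. Hence $t^{-k}u''$ has coefficients in $\cR_q$, and $u_k(\xi)$ has coefficients in $\cR_q/t\cR_q=\C[\xi]_{(q)}$, as required.
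\end{proof}

\section{Classification theorems}\label{sec:class}

In this section we deduce Theorem \ref{main} from Proposition \ref{key}. Fix $M=2c+\mu$ and any $N\ge M+\mu$. For $g\in\cG_N$ we have $g\cdot\omega=\omega+O(N-\mu)$, so the $M$-jet is invariant under $\cG_N$.

\subsection{Normal forms}

Let $R$ be a $\C$-algebra. The exponentials $e^u$ of the elements $u\in\hat A(\fh\otimes R)$ of positive order form a group containing $\cG_N(R)$. It acts on $1$-forms with coefficients in $\hat A(\fh\otimes R)$ by
\begin{equation}\label{gauge}
e^u\cdot\sigma=\sigma-\sum_{j\ge0}\frac{(\ad u)^j}{(j+1)!}\big(du+[\sigma,u]\big).
\end{equation}

\begin{lemma}\label{straighten}
For $\omega\in Z(R)$ there is a unique $u=u(\omega)\in\hat A(\fh\otimes R)$ of order at least $c$ such that
\[
\iota_E(e^{-u}\cdot\omega)=\iota_E\omega^M.
\]
It has order at least $M-c$ and is compatible with change of $R$. For $g\in\cG_N(R)$ we have $e^{u(g\cdot\omega)}=g\,e^{u(\omega)}$.
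\end{lemma}

\begin{proof}
By \eqref{gauge} the condition reads
\[
\theta u=\frac{\ad u}{e^{\ad u}-1}\,\iota_E(\omega^M-\omega).
\]
The right side is $O(M)$, and changing $u$ by $O(k)$ changes it by $O(k+M)$. By Proposition \ref{key}(a),(b) with $Q=R$, an element of order $k\ge M$ has a unique preimage of order $\ge c$ under $\theta$, and this preimage is $O(k-c)$. Since $M>c$, successive approximation gives a unique solution. The remaining statements follow from uniqueness.
\end{proof}

Define a projection $\Pi$ of $\hat A$ as follows. Expand each homogeneous term in a Laurent series near the torus $T$, and keep the monomials which have degree at least $N$ and no negative exponent. Then $\Pi$ preserves degrees, and its image is the space of power series of order at least $N$. We extend it to $\hat A(Q)$ termwise.

\begin{definition}
A connection $\omega\in Z(R)$ is in \emph{normal form} if $\Pi u(\omega)=0$.
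\end{definition}

The coefficients of $\Pi u$ for the universal connection cut out a closed subscheme $X\subseteq Z$, whose points are the normal forms.

\begin{proposition}\label{slice}
The action map $\cG_N\times X\to Z$ is an isomorphism.
\end{proposition}

\begin{proof}
For $u$ of positive order, consider the equation
\begin{equation}\label{factor}
e^u=e^{\Pi s}\,e^{s-\Pi s}.
\end{equation}
By the Baker--Campbell--Hausdorff formula it has the form $s=u-\Phi(s)$, where $\Phi$ consists of brackets of length at least two. Iteration gives a unique solution $s$ of positive order. The elements $e^{\Pi s}$ are exactly those of $\cG_N(R)$. So there is a unique $g\in\cG_N(R)$ with $\Pi\log(g^{-1}e^u)=0$. For $u=u(\omega)$, Lemma \ref{straighten} shows that this is the unique $g$ with $g^{-1}\cdot\omega\in X(R)$.
\end{proof}

\subsection{Algebraic moduli stacks}

\begin{theorem}\label{finite}
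The affine scheme $X$ is of finite type over $\C$.
\end{theorem}

\begin{proof}
Let $R$ be its coordinate ring and $\omega\in X(R)$ the universal normal form. Put $u=u(\omega)$ and $\sigma=e^{-u}\cdot\omega$, and let $\sigma_i=\sigma(x_i\partial_i)$. Choose a finitely generated subalgebra $R_0\subseteq R$ which contains the image of $B_M$, and over which the terms of degree $<N$ of $u$ and of the $\sigma_i$ are defined. We show that $R_0=R$. The quotient $Q=R/R_0$ is a $B_M$-module, and we denote reduction to $Q$ by a bar.

The form $\sigma$ is flat, $\iota_E\sigma=\iota_E\omega^M$, and $E$ commutes with $x_i\partial_i$. Hence
\[
\theta\sigma_i=x_i\partial_i(\iota_E\omega^M).
\]
The right side is defined over $R_0$, so $\theta\bar\sigma_i=0$. Since $\bar\sigma_i=O(N)$, Proposition \ref{key}(a) gives $\bar\sigma_i=0$. Thus $\sigma$ is defined over $R_0$.

Suppose that $\bar u\ne0$, and let $k\ge N$ be its order. Write $u=u'+u''$, where $u'$ consists of the terms of degree $<k$. Then $u'$ is defined over $R_0$. Expand $\omega=e^u\cdot\sigma$ using \eqref{gauge}. The terms which do not involve $u''$ are defined over $R_0$. The terms with $j\ge1$ which involve $u''$ have order at least $k+(M-c)-\mu=k+c$. Finally $\sigma=\omega^M+O(M-c-\mu)$, so $du''+[\sigma,u'']=\nabla^Mu''+O(k+c)$. Reducing to $Q$, we find
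\[
\nabla^M\bar u=-\bar\omega+O(k+c),\qquad\bar\omega\in\hat\Omega(\fh\otimes Q).
\]
By Proposition \ref{key}(c), $\bar u_k$ is a polynomial. Its degree is at least $N$, so $\bar u_k=\Pi\bar u_k$. This is zero because $\omega$ is in normal form, a contradiction.

Therefore $u$ and $\omega=e^u\cdot\sigma$ are defined over $R_0$. The coefficients of $\omega$ generate $R$, so $R=R_0$.
\end{proof}

\subsection{Convergence of the normal forms}

\begin{theorem}\label{converge}
If $\omega\in Z(\C)$ converges, then so does the element of $\cG_N(\C)$ which brings it into normal form. Every point of $X(\C)$ converges.
\end{theorem}

\begin{proof}
Put $\alpha=\iota_E\omega$ and $\alpha'=\iota_E\omega^M$. Both have entries in $\cO[1/f]$. The matrix $\gamma=e^{u(\omega)}$ satisfies
\[
E\gamma+\alpha\gamma-\gamma\alpha'=0.
\]
Along an arc $t\mapsto t\cdot\xi$ with $\fin(\xi)\ne0$, the system $t\partial_t+\alpha$ is regular singular by Corollary \ref{pullback}. So is $t\partial_t+\alpha'$, which is formally equivalent to it through $\gamma$. By Lemma \ref{radial}, $\gamma$ converges. Since $\gamma-1$ has positive order, $u=\log\gamma$ converges and $\|u\|_\epsilon\to0$ as $\epsilon\to0$.

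Neither $\Pi$ nor $1-\Pi$ increases $\|\cdot\|_\epsilon$. Hence the map $\Phi$ in the proof of Proposition \ref{slice} satisfies $\|\Phi(s)\|_\epsilon\le C\|s\|_\epsilon^2$ for small $\|s\|_\epsilon$, with constants independent of $\epsilon$. For small $\epsilon$, the iterates of $s\mapsto u-\Phi(s)$ starting from $0$ therefore have norm at most $2\|u\|_\epsilon$. They stabilize in each degree, so the solution $s$ of \eqref{factor} has the same bound. Thus $e^{\Pi s}$ is a convergent power series.

Now let $\omega\in X(\C)$. By Theorem \ref{comparison}, $g\cdot\omega$ converges for some $g\in\cG(\C)$. Since $H$ is smooth, the image of $g$ in $J_N$ lifts to $H(\cO)$, so we may assume that $g\in\cG_N(\C)$. Then $\omega$ is the normal form of $g\cdot\omega$, and it converges by the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{slice}, the normal subgroup $\cG_N(R)$ acts freely on $Z(R)$ with quotient $X(R)$. Since $H$ is smooth, $\cG(R)\to J_N(R)$ is surjective. Hence $J_N$ acts on $X$, and
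\[
\cG(R)\ltimes Z(R)\longrightarrow J_N(R)\ltimes X(R)
\]
is an equivalence of groupoids, natural in $R$. With Theorem \ref{finite} this proves (1). Part (2) follows from (1) and Theorems \ref{comparison} and \ref{converge}. For (3), pull back a finite set of generators of the coordinate ring of $X$ along the projection $Z\to X$. The resulting elements of $B$ lie in some $B_{M'}$, so the projection depends only on the $M'$-jet.
\end{proof}

\subsection{Examples}

The first two examples concern the hypotheses of Theorem \ref{main}. The last two show that two further features of the weighted homogeneous theory fail in general, even for free divisors. Throughout, $H=GL_2$.

\begin{example}[The eigenvalues must be restricted]
On $(\C,0)$, the connections
\[
\begin{pmatrix}k&0\\0&0\end{pmatrix}\frac{dx}x\qquad\text{and}\qquad\begin{pmatrix}k&0\\x^k&0\end{pmatrix}\frac{dx}x
\]
have the same $k$-jet, but only the first has trivial monodromy. Hence part (3) fails for $Z=\mathcal C$.
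\end{example}

\begin{example}[Simple poles are not enough]
For $h\in y\C\{y\}$, the connection
\[
\omega_h=\frac1x\begin{pmatrix}dx&dh\\0&0\end{pmatrix}
\]
is flat and regular, with a simple pole along $x=0$. It is not logarithmic unless $h=0$. A fundamental solution is $\Psi_h=\left(\begin{smallmatrix}1/x&-h/x\\0&1\end{smallmatrix}\right)$. An equivalence between $\omega_{h_1}$ and $\omega_{h_2}$ has the form $\Psi_{h_2}C\Psi_{h_1}^{-1}$ with $C$ constant. Its upper right entry is holomorphic only if $h_2$ is the image of $h_1$ under the M\"obius transformation $C$. So these connections have infinite-dimensional moduli.
\end{example}

\begin{example}[No finite-dimensional derived model]
Consider Calder\'on-Moreno's free divisor $f=xy(x+y)(x+zy)$ \cite{CM}. Its logarithmic vector fields have the basis
\[
\delta_1=x\partial_x+y\partial_y,\qquad\delta_2=(x+zy)\partial_z,\qquad\delta_3=x^2\partial_x-y^2\partial_y+z(x+y)\partial_z.
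\]
The dual forms $\alpha_1,\alpha_2,\alpha_3$ have degrees $0,-1,-1$ in $(x,y)$. The operator $\nabla=d+\frac12df/f$ preserves this degree. In degree $-2$ there are no logarithmic $1$-forms, and the logarithmic $2$-forms are the $\eta=h(z)\,\alpha_2\wedge\alpha_3$. Cartan's formula gives $\iota_{\delta_1}\nabla\eta=(-2+2)\eta=0$, so $\nabla\eta=0$. Hence the second cohomology of $\nabla$ is infinite-dimensional.

This complex is a summand of the adjoint complex of $\omega=\operatorname{diag}(\frac12,0)\,df/f$. So the deformation complex of $\omega$ has infinite-dimensional cohomology, and there is no finite-dimensional model like that of \cite{B2}. By Theorem \ref{main}, the classical stack with these residue eigenvalues is nevertheless of finite type.
\end{example}

\begin{example}[No polynomial normal forms]
Take the same divisor at a point $(0,0,z_0)$ with $z_0\ne0,1$, and let $l_1,\dots,l_4$ be the four factors of $f$. A connection
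\[
\omega=\sum_iA_i(z)\,\frac{dl_i}{l_i},\qquad\sum_iA_i=0,
\]
is flat exactly when the $A_i$ solve Schlesinger's equations. A gauge transformation conjugates all four residues along the $z$-axis by the same matrix, so the functions $\tr(A_iA_j)(z)$ are invariants. They would be algebraic if $\omega$ were equivalent to a connection with algebraic coefficients. But the Hamiltonian of the associated solution of the sixth Painlev\'e equation is a rational expression in them and $z$ \cite{JM}, and it is transcendental for a general solution. So the convergent normal forms of Theorem \ref{main} cannot in general be replaced by polynomial ones, like those of \cite{B1}.
\end{example}

\end{document}
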